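\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{thms}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\db}{\bar\partial_b}
\newcommand{\dN}{\bar\partial_N}
\newcommand{\FS}{\mathscr{S}}
\newcommand{\tFS}{\tilde{\mathscr{S}}}
\newcommand{\tb}{\theta^{\bar 0}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}

\begin{center}
\large A Short Proof of Boundary Regularity for the\\
$\db$-Neumann Problem on Model Domains
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Hladky's sharp isomorphism theorem for the Kohn
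Laplacian on domains foliated by copies of a compact, normal pseudohermitian
manifold. An explicit isometry reduces the estimates on all the Fourier modes
to the classical Dirichlet estimate for the Laplacian on one fixed planar
domain. The weighted estimates at the boundary then follow from the product
rule.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we shall give a short proof of the main theorem of Hladky
\cite{H1}, which describes the exact boundary regularity of solutions to the
$\db$-Neumann problem on a class of model domains. These have the form
$\Omega=D\times N$, where $D$ is a smoothly bounded precompact domain in the
hyperbolic plane and $N$ is a compact, normal pseudohermitian manifold.

The problem goes back to Kuranishi's work \cite{Ku} on the local embedding of
CR structures. For domains defined in terms of a single CR function, Shaw
\cite{Sh} proved $L^2$ existence theorems, and Diaz \cite{Di} obtained Sobolev
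estimates for a closely related problem. On closed manifolds the sharp
estimates are those of Folland and Stein \cite{FS}. Hladky found their
counterpart at the boundary in \cite{H1}. He later treated more general
noncharacteristic domains in \cite{H2}, under a closed range hypothesis, using
elliptic regularisation and interpolation along the leaves.

The argument of \cite{H1} expands a form in eigenforms of $N$. This produces
infinitely many boundary value problems on $D$. Their coefficients grow without
bound, and the difficulty is to estimate the solutions uniformly. In \cite{H1}
the Dirichlet problems are handled by an induction on commutators with
tangential operators, together with nested cut-off functions and a covering
argument. The weighted estimates for the remaining, non-coercive problems need
a second regularity theory for a degenerate operator, an auxiliary variational
problem and an appendix of density theorems.

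We shall replace all of this by two observations. First, there is an explicit
isometry which turns the covariant derivatives of any mode into ordinary
partial derivatives, up to errors that are uniformly of lower order. It acts by
multiplication, so it changes neither the domain nor the Dirichlet condition.
The uniform estimates therefore follow from the textbook estimate for the
Laplacian on $D$ (Proposition \ref{P:elliptic}). Secondly, if $\rho$ is a
defining function then $\rho u$ and $\rho^2u$ satisfy the Dirichlet condition
even when $u$ does not. Applying the same proposition to these two functions
gives the weighted estimates (Lemma \ref{L:weighted}). The result is

\begin{thms}[Hladky]\label{A}
Let $\Omega=D\times N$ be a model domain of dimension $2n+1$, $n\ge3$, as in
Section \ref{S:model}. Let $1\le q\le n-2$ and $k\ge0$, and denote by
$\mathcal K$ the kernel of $\square_b$ on $(0,q)$-forms. Then the maps
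\begin{align*}
1+\square_b&\colon \tFS^{k,2}(\Omega)\longrightarrow\FS^k(\Omega),\\
\square_b&\colon \tFS^{k,2}(\Omega)\cap\mathcal K^\perp\longrightarrow
\FS^k(\Omega)\cap\mathcal K^\perp
\end{align*}
are isomorphisms on $(0,q)$-forms.
\end{thms}

Here $\FS^k$ is the Folland--Stein space and $\tFS^{k,2}$ is the space
introduced in \cite{H1}, whose definition is recalled in Section \ref{S:final}.
The statement contains Theorem 1 of \cite{H1} as well as the fuller version in
Section 9 of that paper. There the measure may carry a weight $s^\nu$ with
$\nu\ge0$; we allow every real $\nu$. The planar analysis in \cite{H1} also
covers a non-precompact half disc, for use in a sequel. That case plays no part
in the theorem and is not considered here.

Several steps are taken from \cite{H1}: the partial Fourier decomposition and
its norms, the identity \eqref{E:identity}, and the reduction of the tangential
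problem to the transverse one. All of them are proved below. The regularity
theorems that we quote concern only the closed manifold $N$ and constant
coefficient operators in the plane.

The two observations also have precedents. Localising and then making a linear
change of gauge is a standard device for magnetic Schr\"odinger operators
\cite{FH}. Our isometry is a continuous version of it, in the manner of the wave
packet transform \cite{CF}; see \cite{MPR,FW} for magnetic wave packets. Higher
order magnetic estimates on $\mathbb R^d$ are proved by commutator methods in
\cite{BRV}, and magnetic Cauchy--Riemann operators on planar domains are studied
in \cite{BLRS}. Multiplying by a function that vanishes on the boundary in order
to recover ellipticity is familiar from the $\bar\partial$-Neumann problem
\cite{St}.

\section{Harmonic Analysis on the Leaves}\label{S:leaves}

Consider a strictly pseudoconvex pseudohermitian manifold with contact form
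$\theta$, complex structure $J$ on $H=\Ker\theta$ and characteristic field $T$.
Its Tanaka--Webster connection \cite{Ta,We} is the only connection for which
$H$, $T$, $J$ and $d\theta$ are parallel and
\begin{equation}\label{E:torsion}
\Tor(X,X')=d\theta(X,X')T,\quad \Tor(T,JX)=-J\Tor(T,X)\qquad(X,X'\in H).
\end{equation}
A $(0,p)$-form is a $p$-form whose contractions with $T$ and with $T^{1,0}$
vanish. On such forms $\db=\sum_j\theta^{\bar j}\wedge\nabla_{\bar Z_j}$, where
$Z_j$ is a unitary frame of $T^{1,0}$ with dual coframe $\theta^j$. We write
$\nabla_H$ for the covariant derivative in the directions of $H$. The
Folland--Stein space $\FS^k$ is given by the norm
$\|\varphi\|_{\FS^k}^2=\sum_{j\le k}\|\nabla_H^j\varphi\|^2_{L^2}$. Derivatives
are always taken in the sense of distributions, and a norm is infinite when the
derivatives that it involves are not in $L^2$.

From now on $(N,\theta_N)$ is compact, of dimension $2n-1$, and \emph{normal},
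meaning that $\mathcal L_TJ=0$. The flow of $T$ then preserves the whole
structure, and $\Tor(T,\cdot)=0$ by \eqref{E:torsion}. Hence
$\nabla_T=\mathcal L_T$ is skew-symmetric and commutes with $\nabla_H$, with the
tangential Cauchy--Riemann operator $\dN$, and with $\dN^*$. Let $\square_N$ be
the Kohn Laplacian of $N$. On $(0,p)$-forms put
\[
L=\begin{cases}
1+\square_N,&1\le p\le n-2,\\
1+\nabla_H^*\nabla_H=1+2\square_N-i(n-1)T,&p=0.
\end{cases}
\]
The identity in the second line is the usual relation between the sub-Laplacian
and the Kohn Laplacian \cite{Ta}. We use the following classical facts, for
which see \cite{Ko,FS,Ta} and, when $p=0$, \cite{JL}.

\begin{thm}\label{T:closed}
For $0\le p\le n-2$ the operator $L$ is self-adjoint with domain $\FS^2(N)$, and
has compact inverse and smooth eigenforms. It is an isomorphism
$\FS^{j+2}(N)\to\FS^j(N)$ for each $j\ge0$. Smooth forms are dense in $\FS^1(N)$
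and satisfy $(L\psi,\psi)\simeq\|\psi\|^2_{\FS^1(N)}$. For $1\le p\le n-2$ the
kernel of $\square_N$ is isomorphic to the Kohn--Rossi group $H^{0,p}_{KR}(N)$.
\end{thm}

Following Tanaka, we diagonalise $\nabla_T$ on each eigenspace of $L$. This
gives an orthonormal basis $\mathcal B^p$ of smooth $(0,p)$-forms $\sigma$ with
\[
L\sigma=G^2\sigma,\qquad \square_N\sigma=\Gamma\sigma,\qquad
\nabla_T\sigma=i\lambda\sigma .
\]
The numbers $G\ge1$, $\Gamma\ge0$ and $\lambda\in\mathbb R$ depend on $\sigma$,
and only finitely many $\sigma$ have $G$ below any given bound. Moreover
\begin{equation}\label{E:G}
G^2=1+\Gamma\quad(p\ge1),\qquad G^2=1+2\Gamma+(n-1)\lambda\quad(p=0).
\end{equation}
\emph{The constants implied by $\lesssim$ and $\simeq$ never depend on $\sigma$
or on the function being estimated.} We write $\lambda_\pm=\max(\pm\lambda,0)$.

\begin{lemma}\label{L:leaf}
For $0\le p\le n-2$ and $j\ge0$,
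\begin{gather}
\|\psi\|^2_{\FS^j(N)}\simeq\sum_{\sigma\in\mathcal B^p}G^{2j}|(\psi,\sigma)|^2,
\label{E:leafnorm}\\
\Gamma+|\lambda|\lesssim G^2\lesssim1+\Gamma+\lambda_+,\qquad
\lambda_-\lesssim1+\Gamma.\label{E:eigen}
\end{gather}
\end{lemma}

\begin{proof}
Theorem \ref{T:closed} gives $\FS^j(N)=\Dom(L^{j/2})$, with equivalent norms,
for $j=0,1$ and then for all $j$ in steps of two. This is \eqref{E:leafnorm}.
Modulo lower order terms $\nabla_T$ is locally a commutator of horizontal
derivatives. So $\nabla_T$, like $\square_N$, is bounded from $\FS^2(N)$ to
$L^2(N)$, and $\Gamma+|\lambda|\lesssim G^2$. The other inequalities follow from
\eqref{E:G}; when $p=0$, use $G\ge1$ to get $(n-1)\lambda\ge-2\Gamma$.
\end{proof}

Since the $\FS^{2j}$ norm controls all derivatives of order $j$, the expansion
of a smooth form converges in $C^\infty$. A distribution is therefore determined
by its coefficients.

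\section{The Model Domains}\label{S:model}

Let $\mathbb U=\{w=t+is:s>0\}$ and $M=\mathbb U\times N$. Vector fields and
forms on either factor are lifted to the product. Set
\[
\theta=\theta_N+\frac{dt}{2s},\qquad W=s(\partial_s+i\partial_t),\qquad
Y=W-\frac i2T,\qquad \theta^0=\frac{dw}{2is},
\]
and $T^{1,0}M=T^{1,0}N\oplus\mathbb CY$. This bundle is involutive because $N$
is normal, and $d\theta=d\theta_N+i\theta^0\wedge\tb$. Thus $M$ is strictly
pseudoconvex with characteristic field $T$, and $Y$ is a unit vector orthogonal
to $T^{1,0}N$.

A \emph{model domain} is a set $\Omega=D\times N$ with $D$ a smoothly bounded
precompact domain in $\mathbb U$. Fix a smooth defining function $\rho$ for $D$,
positive on $D$, and a number $\nu\in\mathbb R$. The measure on $\Omega$ is
$s^\nu\theta\wedge(d\theta)^n$. It is the product of the volume form of $N$ with
$d\mu=\frac n2s^{\nu-2}\,dt\,ds$. We give $\db$ its maximal domain in
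$L^2(\Omega)$ and let $\db^*$ be its Hilbert space adjoint. Then
$\square_b=\db\db^*+\db^*\db$ is self-adjoint on its natural domain.

A tensor on $\Omega$ is \emph{tangential} if it is a family, parametrised by
$w$, of tensors on the horizontal bundle $H_N$ of $N$. Each $(0,q)$-form splits
orthogonally as $\varphi=\varphi^\top+\tb\wedge\varphi^\bot$ with
$\varphi^\top$ and $\varphi^\bot$ tangential. Denote by $\nabla_\top$ the
covariant derivative in the directions of $H_N$.

\begin{lemma}\label{L:connection}
The Tanaka--Webster connection of $M$ is pulled back from $N$ on
$H_N\oplus\mathbb RT$, and $\nabla Y=(\tb-\theta^0)\otimes Y$. In particular, on
tangential tensors
\[
\nabla_Y=W-\tfrac i2\nabla_T,\qquad \nabla_{\bar Y}=\overline W+\tfrac i2\nabla_T,
\]
and both operators commute with $\nabla_\top$.
\end{lemma}

\begin{proof}
The real connection so described makes $H$, $T$, $J$ and $d\theta$ parallel.
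Along $N$ its torsion is that of $N$. If $X$ is lifted from $N$ then
$\Tor(Y,X)=-\frac i2\Tor(T,X)=0$. Finally $[Y,\bar Y]=\bar Y-Y-iT$ gives
$\Tor(Y,\bar Y)=iT=d\theta(Y,\bar Y)T$. Thus \eqref{E:torsion} holds.
\end{proof}

For $1\le q\le n-2$ we expand a $(0,q)$-form $\varphi\in L^2(\Omega)$ as
\begin{equation}\label{E:expansion}
\varphi=\sum_{\sigma\in\mathcal B^q}\varphi^\top_\sigma\,\sigma
+\tb\wedge\sum_{\sigma\in\mathcal B^{q-1}}\varphi^\bot_\sigma\,\sigma .
\end{equation}
This identifies $L^2(\Omega)$ with an orthogonal sum of copies of $L^2(D,\mu)$.
Norms and inner products without a subscript are those of $L^2(D,\mu)$, while
$H^k$ and $H^1_0$ are the usual Sobolev spaces of $D$.

\begin{defn}
To each $\sigma$ we attach the operators
\begin{gather*}
X_1=\partial_s,\qquad X_2=\partial_t-\frac{i\lambda}{2s},\\
A=s(X_1-iX_2),\qquad B=1-\nu-s(X_1+iX_2)
\end{gather*}
on $D$, and the following norm on $H^k$:
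\[
\|u\|_k^2=\sum_{|I|\le k}G^{2(k-|I|)}\|X^Iu\|^2 .
\]
Here $I=(i_1,\dots,i_m)$ is a word of length $|I|=m$ in the letters $1,2$, and
$X^I=X_{i_1}\cdots X_{i_m}$.
\end{defn}

By Lemma \ref{L:connection}, $\nabla_{\bar Y}$ and $\nabla_Y$ act on the
coefficients of a tangential form as $A$ and $s(X_1+iX_2)$. The operator $B$ is
the formal adjoint of $A$ with respect to $\mu$. We shall often use the evident
bounds
\[
G\|u\|_k+\|X_1u\|_k+\|X_2u\|_k\simeq\|u\|_{k+1},\qquad \|hu\|_k\lesssim\|u\|_k,
\]
where $h\in C^\infty(\overline D)$ is fixed.

\begin{defn}
The space $\mathscr V^2\FS^k(\Omega)$ is given by the norm
\[
\|\varphi\|^2_{\mathscr V^2\FS^k}
=\sum_{E,E'\in\{1,\,\nabla_\top,\,\rho\nabla_H\}}\|EE'\varphi\|^2_{\FS^k}.
\]
For a function on $D$ we put
$[u]_k=G^2\|u\|_k+G\|\rho u\|_{k+1}+\|\rho^2u\|_{k+2}$.
\end{defn}

\begin{lemma}\label{L:norms}
With $u$ running over all the coefficients in \eqref{E:expansion},
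\[
\|\varphi\|^2_{\FS^k}\simeq\sum\|u\|_k^2,\qquad
\sum G^4\|u\|_k^2\lesssim\|\varphi\|^2_{\mathscr V^2\FS^k}\lesssim\sum[u]_k^2 .
\]
\end{lemma}

\begin{proof}
Write each horizontal tensor as an orthogonal sum of tangential tensors
multiplied by factors $\theta^0$ and $\tb$. By Lemma \ref{L:connection},
applying $\nabla_H$ replaces a component $\gamma$ by the three components
$\nabla_\top\gamma$, $(\nabla_Y+c)\gamma$ and $(\nabla_{\bar Y}-c)\gamma$, where
$c$ is an integer. The constants contribute only terms of lower order, and every
$\nabla_\top$ can be moved to the left. Hence, for $m\ge0$,
\[
\sum_{j\le m}\|\nabla_\top^j\varphi\|^2_{\FS^k}\simeq
\sum_{\alpha=\varphi^\top,\varphi^\bot}\ \sum_{|Z|\le k}\
\sum_{j\le m+k-|Z|}\|\nabla_\top^jZ\alpha\|^2_{L^2(\Omega)},
\]
where $Z$ runs over words in $\nabla_Y$ and $\nabla_{\bar Y}$. The distribution
$Z\alpha$ has coefficients $Z_\sigma u$, where $Z_\sigma$ is the corresponding
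word in $s(X_1\pm iX_2)$. By \eqref{E:leafnorm}, integrated over $D$, the right
side is comparable to
\[
\sum\ \sum_{|Z|\le k}G^{2(m+k-|Z|)}\|Z_\sigma u\|^2\simeq\sum G^{2m}\|u\|_k^2 .
\]
The last step holds because $s$ and $1/s$ are smooth on $\overline D$. Taking
$m=0$ and $m=2$ gives the first assertion and the lower bound in the second.

Since $\nabla_\top$ also commutes with $\rho$, the same computation bounds
$\|\varphi\|^2_{\mathscr V^2\FS^k}$ by a multiple of the sum of
$\|FF'u\|_k^2$ over all $u$ and all $F,F'\in\{G,\rho X_1,\rho X_2\}$. Now
$\rho X_iu$ differs from $X_i(\rho u)$ by a fixed smooth multiple of $u$.
Likewise $\rho X_i(\rho X_ju)$ differs from $X_iX_j(\rho^2u)$ by a fixed smooth
combination of $u$, $\rho X_1u$ and $\rho X_2u$. Thus
$\|FF'u\|_k\lesssim[u]_k$.
\end{proof}

\section{Uniform Estimates in the Plane}\label{S:plane}

In this section and the next, $\sigma\in\mathcal B^p$ with $0\le p\le n-2$. To
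treat both parts of Theorem \ref{A} together, we fix $\epsilon\in\{0,1\}$ for
the rest of the paper and set $a=\epsilon+\Gamma$.

Write $\partial=(\partial_s,\partial_t)$ and
$\Delta=\partial_s^2+\partial_t^2$. The classical theorem on the Dirichlet
problem says that if $g\in H^1_0$ and $\Delta g\in H^j$ with $j\ge-1$, then
$g\in H^{j+2}$ and $\|g\|_{H^{j+2}}\le C\|\Delta g\|_{H^j}$. See
\cite[Theorem 8.13]{GT}; the case $j=-1$ follows from the Poincar\'e inequality.
Let $Q(x)$ be one of the polynomials $x_1\pm ix_2$ or $x_1^2+x_2^2$, and let $d$
be its degree. As $Q(\partial)$ is a factor of $\Delta$, we get
\begin{equation}\label{E:classical}
\|g\|_{H^{k+d}}\lesssim\|Q(\partial)g\|_{H^k}\qquad(g\in H^1_0,\ k\ge0),
\end{equation}
the left side being finite whenever the right side is.

From $[X_1,X_2]=i\lambda/(2s^2)$ we compute
\begin{equation}\label{E:AB}
\begin{split}
AB&=-s^2(X_1^2+X_2^2)+\tfrac\lambda2+B+(\nu-1)(1-A),\\
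BA&=-s^2(X_1^2+X_2^2)-\tfrac\lambda2-\nu A .
\end{split}
\end{equation}

\begin{lemma}[Basic Estimate]\label{L:basic}
For $v\in H^1_0$ we have $\|v\|_1^2\lesssim\|Bv\|^2+\Gamma\|v\|^2$.
\end{lemma}

\begin{proof}
By \eqref{E:AB}, $AB-BA=A+B+\lambda+\nu-1$. Therefore
\begin{equation}\label{E:identity}
\|Bv\|^2=\|(A+1)v\|^2+(\lambda+\nu-2)\|v\|^2
\end{equation}
for $v\in C_0^\infty(D)$, and by continuity for $v\in H^1_0$. This gives
$\|Av\|^2+\lambda_+\|v\|^2\lesssim\|Bv\|^2+(1+\lambda_-)\|v\|^2$. Using
\eqref{E:eigen} we obtain
\[
\|v\|_1^2\simeq G^2\|v\|^2+\|Av\|^2+\|Bv\|^2
\lesssim\|Bv\|^2+\Gamma\|v\|^2+\|v\|^2 .
\]
Since $\|v\|\le G^{-1}\|v\|_1$, the last term can be absorbed for all but
finitely many $\sigma$. For each remaining $\sigma$ write
$Bv=-s^{1-c}(\partial_s+i\partial_t)(s^cv)$ with $c=\lambda/2+\nu-1$, and apply
\eqref{E:classical} to $s^cv$.
\end{proof}

\begin{cor}\label{C:adjoint}
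Give $A$ its maximal domain $\{u\in L^2:Au\in L^2\}$. Then $A^*$ is the operator
$B$ with domain $H^1_0$.
\end{cor}

\begin{proof}
By definition $A$ is the adjoint of $B|_{C_0^\infty(D)}$, so $A^*$ is the
closure of that operator. By the lemma, its graph norm is equivalent to the
$H^1$ norm.
\end{proof}

In particular $AA^*$ and $A^*A$ are self-adjoint and non-negative. The next
result is the main step in the proof of Theorem \ref{A}.

\begin{prop}\label{P:elliptic}
Let $P=A$ and $d=1$, or let $P=a+AB$ and $d=2$. If $v\in H^1_0$ and $Pv\in H^k$
with $k\ge0$, then $v\in H^{k+d}$ and
\[
\|v\|_{k+d}\lesssim\|Pv\|_k+G\|v\|_{k+d-1}.
\]
\end{prop}

\begin{proof}
Let $Q(x)$ be $x_1-ix_2$ or $x_1^2+x_2^2$ respectively. For fixed $\sigma$, the
operator $P$ equals $\pm s^dQ(\partial)$ plus lower order terms with
coefficients smooth on $\overline D$. Repeated use of \eqref{E:classical} shows
that $v\in H^{k+d}$. It remains to prove the uniform estimate.

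Put $R=G\|v\|_{k+d-1}$. By \eqref{E:AB} and the bound $a+|\lambda|\lesssim G^2$,
\begin{equation}\label{E:principal}
\|Q(X)v\|_k\lesssim\|Pv\|_k+R .
\end{equation}
For $\chi\in C_0^\infty(\mathbb R)$ define a function on $\mathbb R\times D$ by
\[
(U_\chi v)(\xi,w)=e^{-iG\xi t}\,\chi\Big(\xi-\frac{\lambda}{2Gs}\Big)\,v(w).
\]
Let $\|\cdot\|_*$ be the norm of $L^2(\mathbb R\times D,d\xi\,d\mu)$.
Integrating first in $\xi$ gives
$\|U_\chi v\|_*=\|\chi\|_{L^2(\mathbb R)}\|v\|$. Differentiation gives
\begin{equation}\label{E:intertwine}
\begin{split}
\partial_sU_\chi v&=U_\chi X_1v+\frac{\lambda}{2G}\,U_{\chi'}(s^{-2}v),\\
\partial_tU_\chi v&=U_\chi X_2v-iG\,U_{x\chi}v,
\end{split}
\end{equation}
where $x\chi$ is the function $x\mapsto x\chi(x)$. Both error terms have
coefficients of size $O(G)$, because $|\lambda|\lesssim G^2$.

Now fix $\chi$ with $\|\chi\|_{L^2(\mathbb R)}=1$, so that $U=U_\chi$ is an
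isometry. By \eqref{E:intertwine} and induction on $|I|$, the difference
$\partial^IUv-UX^Iv$ is a finite sum of terms
\[
c\,U_\psi(s^{-m}X^Jv),\qquad |J|<|I|,\quad |c|\lesssim G^{|I|-|J|},
\]
where the list of triples $(\psi,m,J)$ does not depend on $\sigma$. Hence
\begin{equation}\label{E:error}
\|\partial^IUv-UX^Iv\|_*\lesssim R\qquad(|I|\le k+d).
\end{equation}
For each $\xi$ the function $Uv(\xi,\cdot)$ lies in $H^{k+d}\cap H^1_0$. Apply
\eqref{E:classical} to it, square, and integrate in $\xi$. Using \eqref{E:error}
on both sides, we find for $|I|=k+d$ that
\begin{align*}
\|X^Iv\|=\|UX^Iv\|_*&\lesssim\|\partial^IUv\|_*+R\\
&\lesssim\sum_{|J|\le k}\|\partial^JQ(\partial)Uv\|_*+R
\lesssim\sum_{|J|\le k}\|X^JQ(X)v\|+R .
\end{align*}
Since $\|v\|^2_{k+d}=R^2+\sum_{|I|=k+d}\|X^Iv\|^2$, the result follows from
\eqref{E:principal}.
\end{proof}

\section{The Transverse Problem}

\begin{thm}\label{T:transverse}
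For each $f\in H^k$, $k\ge0$, there is exactly one $v\in H^1_0$ with
$(a+AB)v=f$. It lies in $H^{k+2}$ and satisfies $\|v\|_{k+2}\lesssim\|f\|_k$.
\end{thm}

\begin{proof}
By Corollary \ref{C:adjoint} the equation says that $(a+AA^*)v=f$. This
self-adjoint operator has a positive lower bound by Lemma \ref{L:basic}, so it
is invertible. The same lemma gives
$\|v\|_1^2\lesssim(f,v)\le G^{-1}\|f\|\,\|v\|_1$, that is,
$G\|v\|_1\lesssim\|f\|$. By Proposition \ref{P:elliptic},
\[
\|v\|_{j+2}\lesssim\|f\|_j+G\|v\|_{j+1}\qquad(0\le j\le k).
\]
The estimate follows by induction on $j$, since $G\|f\|_{j-1}\le\|f\|_j$.
\end{proof}

\section{The Tangential Problem}

In this section $\sigma\in\mathcal B^q$ with $1\le q\le n-2$, so that
$G^2=1+\Gamma$. The operator $a+A^*A$ has domain $\{u\in L^2:Au\in H^1_0\}$. Its
kernel $K_\sigma$ is zero if $a>0$, and is $\Ker A$ if $a=0$.

\begin{thm}\label{T:tangential}
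For each $f\in H^k\cap K_\sigma^\perp$, $k\ge0$, there is exactly one
$u\in\Dom(A^*A)\cap K_\sigma^\perp$ with $(a+A^*A)u=f$. It satisfies
\[
G^2\|u\|_k+\|Au\|_{k+1}\lesssim\|f\|_k .
\]
\end{thm}

\begin{proof}
Uniqueness is clear, and so is existence when $a>0$. If $a=0$ then $A^*$ has
closed range by Lemma \ref{L:basic}, and this range is $K_\sigma^\perp$. Write
$f=A^*v$, solve $AA^*z=v$ by Theorem \ref{T:transverse}, and take $u=A^*z$.

In either case $v=Au$ lies in $H^1_0$ and $au+Bv=f$. We claim that
$\|v\|_{k+1}\lesssim\|f\|_k$. For $k=0$ this follows from Lemma \ref{L:basic},
because
\[
\|f\|^2=a^2\|u\|^2+2a\|v\|^2+\|Bv\|^2 .
\]
For $k\ge1$ it follows from Theorem \ref{T:transverse}, because
$(a+AB)v=Af\in H^{k-1}$.

The non-zero values of $\Gamma$ on $\mathcal B^q$ are bounded away from zero. So
if $a>0$ then $G^2\lesssim a$, and
$G^2\|u\|_k\lesssim\|f-Bv\|_k\lesssim\|f\|_k$. If $a=0$ then $G=1$, and Theorem
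\ref{T:transverse} gives
$\|u\|_k\lesssim\|z\|_{k+2}\lesssim\|v\|_k\lesssim\|f\|_k$.
\end{proof}

The weighted estimates require neither the equation nor its boundary condition.

\begin{lemma}\label{L:weighted}
If $u\in H^k$ and $Au\in H^{k+1}$, then
$[u]_k\lesssim G^2\|u\|_k+\|Au\|_{k+1}$.
\end{lemma}

\begin{proof}
Interior regularity for the Cauchy--Riemann operator gives
$u\in H^1_{\rm loc}(D)$. Hence $u_\delta=(\rho-\delta)_+u$ lies in $H^1_0$ for
$\delta>0$. As $\delta\to0$ we have $u_\delta\to\rho u$ in $L^2$, while
$Au_\delta$ stays bounded in $L^2$. By Proposition \ref{P:elliptic} the
$u_\delta$ are bounded in $H^1_0$. Thus $\rho u\in H^1_0$, and so also
$\rho^2u\in H^1_0$.

Now $A(\rho u)=\rho Au+(\overline W\rho)u$ and
$A(\rho^2u)=\rho^2Au+2(\overline W\rho)\rho u$. Two applications of Proposition
\ref{P:elliptic} with $P=A$ give
\begin{align*}
\|\rho u\|_{k+1}&\lesssim\|Au\|_k+G\|u\|_k,\\
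\|\rho^2u\|_{k+2}&\lesssim\|Au\|_{k+1}+G\|\rho u\|_{k+1}.
\end{align*}
Multiply the first inequality by $G$ and substitute it into the second.
\end{proof}

\section{The Isomorphism Theorem for $\square_b$}\label{S:final}

We first check that the planar operators, with their boundary conditions, make
up the Kohn Laplacian.

\begin{lemma}\label{L:diagonal}
Under the decomposition \eqref{E:expansion} there is an equality of self-adjoint
operators
\[
\square_b=\bigoplus_{\sigma\in\mathcal B^q}(\Gamma+A^*A)\ \oplus
\bigoplus_{\sigma\in\mathcal B^{q-1}}(\Gamma+AA^*).
\]
\end{lemma}

\begin{proof}
Let $\tau$ be one of the smooth forms $\sigma$, $\dN\sigma$ or $\dN^*\sigma$.
Then $\nabla_T\tau=i\lambda\tau$, and we have
\begin{align*}
\db(u\tau)&=u\,\dN\tau+\tb\wedge(Au)\tau,&&u\in\Dom A,\\
\db(\tb\wedge u\tau)&=-\tb\wedge u\,\dN\tau,&&u\in L^2,\\
\db^*(u\tau)&=u\,\dN^*\tau,&&u\in L^2,\\
\db^*(\tb\wedge u\tau)&=(Bu)\tau-\tb\wedge u\,\dN^*\tau,&&u\in H^1_0.
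\end{align*}
In each line the form on the left belongs to the domain of the operator. Indeed,
the first two formulas hold for distributions by Lemma \ref{L:connection}. The
last two hold for $u\in C_0^\infty(D)$ by integration by parts, and they extend
to the stated spaces because $\db^*$ is closed.

It follows that $u\sigma\in\Dom\square_b$ when $u\in\Dom(A^*A)$, and that
$\tb\wedge v\sigma\in\Dom\square_b$ when $v\in\Dom(AA^*)$. On composing the
formulas the mixed terms cancel, leaving
\[
\square_b(u\sigma)=(\Gamma u+BAu)\sigma,\qquad
\square_b(\tb\wedge v\sigma)=\tb\wedge(\Gamma v+ABv)\sigma .
\]
Finite sums of such forms are a core for the direct sum, so the closed operator
$\square_b$ extends it. Both operators are self-adjoint, and hence they are
equal.
\end{proof}

\begin{defn}[{\cite[Section 9]{H1}}]
The space $\tFS^{k,2}(\Omega)$ consists of the $(0,q)$-forms $\varphi$ for which
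\[
\|\varphi\|^2_{\tFS^{k,2}}=\|\varphi\|^2_{\mathscr V^2\FS^k}
+\|\varphi^\bot\|^2_{\FS^{k+2}}+\|\nabla_{\bar Y}\varphi^\top\|^2_{\FS^{k+1}}
\]
is finite, and for which $\varphi^\bot$ and $\nabla_{\bar Y}\varphi^\top$ vanish
on $\partial\Omega$. The vanishing means that all their coefficients
$\varphi^\bot_\sigma$ and $A\varphi^\top_\sigma$ lie in $H^1_0$.
\end{defn}

\begin{proof}[Proof of Theorem \ref{A}]
Apply Lemma \ref{L:norms} to the three terms of this norm. Estimate
$[\varphi^\top_\sigma]_k$ by Lemma \ref{L:weighted}, and note that
$[\varphi^\bot_\sigma]_k\lesssim\|\varphi^\bot_\sigma\|_{k+2}$. This gives
\begin{equation}\label{E:final}
\|\varphi\|^2_{\tFS^{k,2}}\simeq
\sum_{\mathcal B^q}\Big(G^4\|\varphi^\top_\sigma\|_k^2
+\|A\varphi^\top_\sigma\|^2_{k+1}\Big)
+\sum_{\mathcal B^{q-1}}\|\varphi^\bot_\sigma\|^2_{k+2}.
\end{equation}

Suppose $\varphi\in\tFS^{k,2}(\Omega)$. Its coefficients lie in the domains of
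the operators in Lemma \ref{L:diagonal}. Since $a\lesssim G^2$, we have
\[
\|(a+BA)u\|_k\lesssim G^2\|u\|_k+\|Au\|_{k+1},\qquad
\|(a+AB)v\|_k\lesssim\|v\|_{k+2}.
\]
Squaring and summing over the coefficients shows that
$\varphi\in\Dom\square_b$ and that
$\|(\epsilon+\square_b)\varphi\|_{\FS^k}\lesssim\|\varphi\|_{\tFS^{k,2}}$. By
self-adjointness the image is orthogonal to
$\mathcal K_\epsilon=\Ker(\epsilon+\square_b)$. By Lemma \ref{L:diagonal} and
Theorem \ref{T:transverse},
\begin{equation}\label{E:kernel}
\mathcal K_\epsilon=\bigoplus_{\sigma\in\mathcal B^q}K_\sigma\,\sigma .
\end{equation}

Conversely, suppose $f\in\FS^k(\Omega)\cap\mathcal K_\epsilon^\perp$, so that
$f^\top_\sigma\perp K_\sigma$ for each $\sigma\in\mathcal B^q$. Obtain
$\varphi^\top_\sigma$ from $f^\top_\sigma$ by Theorem \ref{T:tangential}, and
$\varphi^\bot_\sigma$ from $f^\bot_\sigma$ by Theorem \ref{T:transverse}. By
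\eqref{E:final} and Lemma \ref{L:norms}, these are the coefficients of a form
$\varphi\in\tFS^{k,2}(\Omega)\cap\mathcal K_\epsilon^\perp$ with
$\|\varphi\|_{\tFS^{k,2}}\lesssim\|f\|_{\FS^k}$. By Lemma \ref{L:diagonal} it
solves $(\epsilon+\square_b)\varphi=f$, and it is the only solution orthogonal
to the kernel. Since $\mathcal K_1=0$ and $\mathcal K_0=\mathcal K$, both
statements are proved.
\end{proof}

We also recover the condition given in \cite{H1} for $\square_b$ itself to be
invertible.

\begin{cor}
If $H^{0,q}_{KR}(N)=0$ then
$\square_b\colon\tFS^{k,2}(\Omega)\to\FS^k(\Omega)$ is an isomorphism on
$(0,q)$-forms for every $k\ge0$. Otherwise $\mathcal K$ is infinite dimensional.
\end{cor}

\begin{proof}
By Theorem \ref{T:closed}, the group vanishes exactly when no
$\sigma\in\mathcal B^q$ has $\Gamma=0$. Take $\epsilon=0$ in \eqref{E:kernel}.
Only those $\sigma$ with $\Gamma=0$ contribute, and each of them contributes all
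the forms $s^{\lambda/2}h\,\sigma$ with $h$ holomorphic and square integrable on
$D$.
\end{proof}

\end{document}
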